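# Closed-Form and Algebraic Reductions of Dispersionless Toda Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite-variable reductions of the dispersionless Toda hierarchy are explicit, in two senses. First, the Lax function of a solution of the hierarchy satisfies an algebraic differential equation in the momentum, up to reparametrization, if and only if the solution is an isomonodromic deformation of a second order linear equation. Every such linear equation with $K$ simple apparent singularities generates a $K$-variable reduction. Second, we prove a rigidity theorem for the Gibbons–Tsarev equations. If $K\ge2$ and one rotation coefficient is algebraic in one of its two Riemann invariants, then the reduction has a rational Landau–Ginzburg potential. Thus all algebraic solutions of these equations come from Hurwitz spaces of genus zero.

## 1 Introduction

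Finite-variable reductions of the dispersionless KP and Toda hierarchies are governed by Löwner equations. Their consistency conditions are the Gibbons–Tsarev equations [GT, TTZ]. The general solution depends on arbitrary functions, but only a few families are known explicitly. The oldest have rational Landau–Ginzburg potentials [Kr, FKS, KK]. Others are the waterbag models [GT, FS] and the Schwarz–Christoffel reductions [GT, EG]. Takasaki [T], observing that the general scheme does not itself supply examples, studied the potentials

$$
\lambda(p)=p^{-N}\prod_i(p-b_i)^{\kappa_i},\qquad
\lambda(p)=\prod_i(p-b_i)^{\kappa_i}\exp\Big(\sum_kc_kp^{-k}\Big).\tag{1.1}
$$

Further solutions have been found by ansatz or by differential constraints [KS, Pa]. We ask where this list ends. A reduction can be explicit in the momentum $p$ or in the Riemann invariants $\lambda_1,\dots,\lambda_K$, and we treat both cases.

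**Theorem A.** *The Lax function $z(p)$ of a solution of the dispersionless Toda hierarchy satisfies an algebraic differential equation in $p$, after a reparametrization, if and only if the solution is isomonodromic.*

The terms are defined in Section 2. The solution is not assumed to be a reduction. For reductions, the condition says that some Landau–Ginzburg potential has a rational Schwarzian derivative, and we construct all reductions with this property.

Our main result concerns the Riemann invariants.

**Theorem B.** *For a $K$-variable reduction with $K\ge2$, the following are equivalent.*

1. *For some choice of Riemann invariants and some $m\ne n$, the rotation coefficient $\beta_{mn}$ is algebraic in $\lambda_n$.*
2. *The reduction has a Landau–Ginzburg potential that is rational in $p$.*
3. *For some choice of Riemann invariants, the solution of the Gibbons–Tsarev equations is algebraic in all of them.*

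That rational potentials give algebraic solutions is well known. The converse appears to be new. In condition 1 the dependence on the other $K-1$ variables is only assumed to be holomorphic. The implication $1\Rightarrow2$ is proved in chordal variables, so it also holds for the Benney chain and the dispersionless KP hierarchy.

Several of our tools have known sources. Lemma 1 is a version, over an arbitrary differential field, of Casale's theorem on first integrals of foliations [C]. The construction in Theorem 2 is the classical operation of moving branch points; for slit circular polygons and Painlevé VI, see [EGa]. The proof of Theorem B combines a singularity analysis in the manner of the Painlevé test with the counting argument for subvarieties with positive normal bundle [H, B]. The new point is that collisions of two characteristic speeds must occur, and that they supply the positivity.

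Section 2 treats the Lax equations and proves Theorem A. Section 3 constructs the isomonodromic reductions. Section 4 derives a closed system for a rotation coefficient and classifies its singularities. Section 5 proves Theorem B.

## 2 Lax equations

### 2.1 Isomonodromic solutions

Let $\mathbb F$ be a field with commuting derivations $\partial_s,\partial_{t_n},\partial_{\bar t_n}$ ($n\ge1$) whose common constants are $\mathbf C$. A solution of the hierarchy is a pair of Laurent series

$$z=p+u_1+u_2p^{-1}+\cdots,\qquad \bar z=\bar u_0p^{-1}+\bar u_1+\cdots,\qquad \bar u_0\ne0,$$

with coefficients in $\mathbb F$, such that $w=z$ and $w=\bar z$ satisfy

$$\partial_{t_n}w=\{B_n,w\},\qquad \partial_{\bar t_n}w=\{\bar B_n,w\}.\tag{2.1}$$

Here $B_n=(z^n)_{\ge0}$, $\bar B_n=(\bar z^n)_{<0}$ and $\{f,g\}=p(f'\partial_sg-g'\partial_sf)$, and a prime denotes $\partial_p$. A *reparametrization* is a substitution $z\mapsto z+c_0+c_1z^{-1}+\cdots$ with $c_k\in\mathbf C$. It preserves (2.1) up to a triangular linear change of the $\partial_{t_n}$.

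We call a solution *isomonodromic* if there is $Q\in\mathbb F(p)$ and, for each of the derivations $\partial$, a function $\xi\in\mathbb F(p)$, such that

$$\partial z=\xi z',\qquad\partial\bar z=\xi\bar z',\qquad \partial Q=\xi Q'+2\xi'Q+\xi'''.\tag{2.2}$$

The last equation is the compatibility condition of

$$\psi''+\tfrac12Q\psi=0,\qquad \partial\psi=\xi\psi'-\tfrac12\xi'\psi.\tag{2.3}$$

We write $S(f)=f'''/f'-\frac32(f''/f')^2$ for the Schwarzian derivative.

### 2.2 Four types of invariants

In this subsection $\mathbb F$ is any differential field of characteristic zero. Put $\mathbb K=\mathbb F(p)$, and consider a family of derivations $D=\partial-\xi\partial_p$ with $\xi\in\mathbb K$. An *invariant* is an element of $\mathbb K$ that satisfies one of the following equations for all $D$.

| Type | Equation | Model, where $D\lambda=0$ |
|---|---|---|
| 0 | $DR=0$, with $R'\ne0$ | $\lambda$ |
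| 1 | $DW=m\xi'W$, with $W\ne0$, $m\in\mathbf Z_{>0}$ | $(\lambda')^m$ |
| 2 | $DA=\xi'A+\xi''$ | $\lambda''/\lambda'$ |
| 3 | $DQ=2\xi'Q+\xi'''$ | $S(\lambda)$ |

Each type gives the next, by $W=R'$, $A=W'/(mW)$ and $Q=A'-A^2/2$.

**Lemma 1.** *Let $\lambda$ belong to a differential extension of $\mathbb K$, with $\lambda'\neq0$ and $D\lambda=0$ for all $D$. If $\lambda$ satisfies an algebraic differential equation in $p$ of order $n$ over $\mathbb K$, then there is an invariant of type $\min(n,3)$.*

*Proof.* We may take $n$ minimal. Introduce variables $x_k$ standing for $\lambda^{(k)}$, and put $X=\sum_{k\ge1}x_k\epsilon^k/k!$. The derivations act by

$$Dx_0=0,\qquad DX=\big(\xi(p+\epsilon)-\xi(p)\big)\partial_\epsilon X.$$

The relations of order at most $n$ form a $D$-stable prime ideal of height one in $\mathbb K[x_0,\dots,x_n]$. Since $D$ does not raise degrees, its generator $P$ is a *semi-invariant*: $DP\in\mathbb KP$ for all $D$. The homogeneous parts of the coefficients of the powers of $x_0$ are semi-invariants with the same multipliers.

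Suppose $n\le1$. Then $P$ has at least two terms $cx_0^jx_1^k$. If two terms have different $k$, a ratio of their coefficients has type 1. Otherwise $n=0$. After making $P$ monic, its coefficients are killed by all $D$, and one of them depends on $p$ because $\lambda'\ne0$.

Suppose $n\ge2$. We replace $P$ by a homogeneous semi-invariant in $\mathbb K[x_1,\dots,x_n]\setminus\mathbb K[x_1]$. Define $\mathbb K$-linear derivations $V_j$ ($j\ge1$) by $V_jX=X^{j+1}$. They commute with every $D$, and

$$[V_i,V_j]=(j-i)V_{i+j},\qquad V_jx_k=0\ \ (k\le j),\qquad V_jx_{j+1}=(j+1)!\,x_1^{j+1}.$$

They lower the weight defined by $\operatorname{wt}x_k=k-1$. After replacing $P$ by some $V_jP$ finitely many times, we have $P\notin\mathbb K[x_1]$ and $V_jP\in\mathbb K[x_1]$ for all $j$. The commutation relations give $V_jP=0$ for $j\ge3$, so $P$ involves only $x_1,x_2,x_3$.

In the variables $x_1$, $\mathsf A=x_2/x_1$ and $\mathsf S=x_3/x_1-\frac32\mathsf A^2$, we have $V_1=2x_1\partial_{\mathsf A}$ and $V_2=6x_1^2\partial_{\mathsf S}$. Up to a power of $x_1$ and a factor in $\mathbb K$, $P$ is therefore $\mathsf A+c$ or $\mathsf S+b\mathsf A+c$, with $b,c\in\mathbb K$. Compare coefficients in $DP\in\mathbb KP$. In the first case $-c$ has type 2. In the second, which requires $n\geq 3$, either $b\ne0$ has type 1, or $b=0$ and $-c$ has type 3. ∎

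### 2.3 Proof of Theorem A

Suppose $P(p,z,\dots,z^{(n)})=0$, with $P$ of minimal order and degree. We first recall Hurwitz's argument that the coefficients of $z$ lie in a finitely generated extension $\mathbb F_0$ of $\mathbf C$. The linearization of $P$ at $z$ is nonzero. It sends $p^{-k}$ to $\pi(k)p^{d-k}$ plus lower terms, for some $d$ and a nonzero polynomial $\pi$. For large $k$, the coefficient of $p^{d-k}$ in $P=0$ expresses $\pi(k)u_{k+1}$ through $u_1,\dots,u_k$ and the coefficients of $P$.

The derivations $\mathbb F_0\to\mathbb F$ over $\mathbf C$ form a finite-dimensional space. Hence the series $\xi_\partial=\partial z/z'$ span a finite-dimensional space over $\mathbb F$. Put $\xi=\partial_sz/z'$. By (2.1),

$$\xi_{t_n}=pB_n'\xi-p\,\partial_sB_n,\qquad \xi_{\bar t_n}=p\bar B_n'\xi-p\,\partial_s\bar B_n.$$

The $B_n'$ are linearly independent, so a linear relation among the $\xi_{t_n}$ shows that $\xi$ is rational. All $\xi_\partial$ are then rational, and their pole orders at $p=0$ are bounded.

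Put $\bar\xi=\partial_s\bar z/\bar z'$. At $p=0$, the function $\xi_{\bar t_n}$ differs from $p(\bar z^n)'(\xi-\bar\xi)$ by a series whose pole order is bounded independently of $n$. This forces $\xi=\bar\xi$, and (2.1) gives $\partial\bar z=\xi_\partial\bar z'$ for all $\partial$. Lemma 1 now supplies $Q$.

Conversely, assume (2.2). The series $(Q-S(z))/z'^2$ is killed by all $\partial-\xi_\partial\partial_p$. Its expansion in $z$ therefore has constant coefficients:

$$S(z)+q(z)z'^2=Q(p),\qquad q\in\mathbf C((z^{-1})).\tag{2.4}$$

Write $q=q_0z^d+\cdots$ with $d\ge-2$, where $q_0\neq0$ if $d>-2$. For large $k$, the substitution $z=\tilde z+c\tilde z^{-k}$ changes $q$ by $c\pi(k)\tilde z^{d-k-1}$ plus lower terms, where now

$$\pi(k)=q_0(d-2k)-\delta_{d,-2}\,k(k+1)(k+2)\ne0.$$

Successive substitutions make $q$ a Laurent polynomial. Then (2.4) is an algebraic differential equation. ∎

## 3 Löwner equations

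### 3.1 Reductions and their potentials

A *$K$-variable reduction* is given by holomorphic functions $\alpha_n,\gamma_n$ of $\lambda_1,\dots,\lambda_K$, with $\alpha_n\gamma_n\ne0$ and the $\gamma_n$ distinct, such that the operators

$$D_n=\partial_n-\xi_n\partial_p,\qquad \xi_n=\frac{\alpha_np}{p-\gamma_n},\qquad\partial_n=\frac{\partial}{\partial\lambda_n},$$

commute. Equivalently, the radial Gibbons–Tsarev equations hold:

$$\partial_m\gamma_n=\frac{\alpha_m\gamma_n}{\gamma_m-\gamma_n},\qquad
\partial_m\alpha_n=\frac{\alpha_m\alpha_n(\gamma_m+\gamma_n)}{(\gamma_m-\gamma_n)^2},\qquad m\ne n.\tag{3.1}$$

The hodograph method turns these data into solutions of (2.1); see [T, Section 3]. The rotation coefficients are

$$\beta_{mn}=\frac{\sqrt{\alpha_m\alpha_n\gamma_m\gamma_n}}{(\gamma_m-\gamma_n)^2}.$$

All statements are local, and we freely pass to a smaller open set of the parameters. A change of Riemann invariants replaces each $\lambda_n$ by a function of itself, keeping $\alpha_nd\lambda_n$ fixed.

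A *(Landau–Ginzburg) potential* is a local meromorphic solution $\lambda(p)$ of the Löwner equations $D_n\lambda=0$ with $\lambda'\not\equiv0$. Thus it is a first integral of the foliation $dp+\sum\xi_md\lambda_m=0$.

Multiplied by $p-\gamma_n$, this form is holomorphic near $p=\gamma_n$ and equals $\alpha_n\gamma_nd\lambda_n$ there. By Frobenius' theorem there is a unique potential $\Lambda_n$ near $p=\gamma_n$ with $\Lambda_n(\gamma_n)=\lambda_n$. It satisfies

$$\Lambda_n'(\gamma_n)=0,\qquad\alpha_n\gamma_n\Lambda_n''(\gamma_n)=1.\tag{3.2}$$

### 3.2 Construction of all closed-form reductions

The equation $\psi''+\frac12Q\psi=0$ has a *simple apparent singularity* at $\gamma$ if

$$Q=-\frac{3}{2(p-\gamma)^2}+\frac{\mu}{p-\gamma}-\frac{\mu^2}{2}+O(p-\gamma)\tag{3.3}$$

for some $\mu$. This means that $Q$ is locally the Schwarzian derivative of a function with a simple critical point at $\gamma$.

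**Theorem 1.** *A reduction has a potential satisfying an algebraic differential equation in $p$ if and only if it has a potential whose Schwarzian derivative $Q$ is rational. For generic parameters, every $\gamma_n$ is then a simple apparent singularity of $Q$. If the equation has order $0$, $1$ or $2$, there is a potential for which, respectively, $\lambda$, a power of $\lambda'$, or $\lambda''/\lambda'$ is rational.*

*Proof.* Apply Lemma 1 over the field of meromorphic functions of the parameters. If $Q$ has type 3 and $x$ is any potential, then $(Q-S(x))/x'^2$ is a first integral, hence a function $q(x)$. Solving $S(f)=q$ gives a potential $f(x)$ with Schwarzian derivative $Q$. The other types are treated in the same way, and the converse is immediate.

Take $x=\Lambda_n$. Then $q$ is meromorphic, and $Q=S(\Lambda_n)+q(\Lambda_n)\Lambda_n'^2$ has the form (3.3) exactly when $q$ is regular at $\lambda_n$. ∎

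**Theorem 2.** *Let $Q_0\in\mathbf C(p)$ have simple apparent singularities at distinct points $\gamma_1^0,\dots,\gamma_K^0\in\mathbf C^*$, its other singularities being arbitrary. Then $(Q_0,\gamma_n^0)$ is the initial value of $(Q,\gamma_n)$ for a germ of reduction as in Theorem 1. This germ is unique up to a change of Riemann invariants.*

*Proof.* Choose $f_n$ near $\gamma_n^0$ with $S(f_n)=Q_0$ and $f_n(\gamma_n^0)=0$. Replace the disc $|f_n|<\epsilon$ by

$$\{(x,w):w^2=x-\lambda_n,\ |x|<\epsilon\},$$

glued along a boundary annulus by $x=f_n$. For small $\lambda_n$ this gives a holomorphic family of spheres. Let $p_0$ be the old coordinate. Uniformize the family by a coordinate $p$ with $p=0$ at $p_0=0$ and $p/p_0\to1$ at infinity.

Let $\lambda$ denote $x$ in the discs, and a local solution of $S(\lambda)=Q_0$ in the variable $p_0$ outside them. These functions differ by constant Möbius transformations. Hence $Q=S(\lambda)$, computed in $p$, and $\xi_n=\partial_n\lambda/\lambda'$ are globally defined. Outside the discs,

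$$Q=Q_0(p_0)p_0'^2+S(p_0),\qquad \xi_n=\partial_np_0/p_0'.$$

So both are rational, and $\xi_n$ vanishes at $0$ and is bounded at infinity. At the critical point $\gamma_m$ of the $m$-th disc, $\partial_n\lambda=\delta_{mn}$. Thus $\xi_n=\alpha_np/(p-\gamma_n)$ with $\alpha_n\ne0$. The commutators $[D_m,D_n]$ are multiples of $\partial_p$ that kill $\lambda$, so they vanish.

For uniqueness, the preceding proof allows us to choose the Riemann invariants so that $\Lambda_n=f_n$ at the initial point. Then (3.2) and $\partial_m\Lambda_n=\xi_m\Lambda_n'$ determine all Taylor coefficients recursively. ∎

### 3.3 Examples

The potentials (1.1) and the waterbag models have type 1. Schwarz–Christoffel maps have type 2. For $K=1$ and four further regular singular points, (2.3) is Fuchs' linear problem for Painlevé VI.

Here is an explicit family for every $K$. Put $\theta=p\partial_p$, and let $y_\pm$ be independent solutions of the Bessel equation $\theta^2y=(p+\nu^2)y$. Define

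$$\lambda(p)=\frac{\theta y_++ry_+}{\theta y_-+ry_-},\qquad r=r_0+\sum_{j=1}^m\frac{r_j}{p-b_j}.$$

For any variation $\delta$ of the parameters $r_j,b_j$, a Wronskian calculation gives

$$\delta\lambda=\frac{\delta r}{p+\nu^2+\theta r-r^2}\;p\lambda'.$$

After multiplication by $\prod(p-b_j)^2$, the denominator has degree $2m+1$, and the numerator runs through all polynomials of degree at most $2m$. Partial fractions show that the critical values are generically coordinates, in which the Löwner equations hold with $K=2m+1$. The constraint $r(0)=\nu$ gives $K=2m$.

## 4 Rotation coefficients

### 4.1 A closed system

Until Section 5.3 we take $K=2$. Put $g=\gamma_1-\gamma_2$, $h_n=\sqrt{\alpha_n\gamma_n}$ and $\beta=\beta_{12}=h_1h_2/g^2$. Let $\tilde p=p+u_1$ and $\tilde\gamma_n=\gamma_n+u_1$, where $du_1=\sum\alpha_nd\lambda_n$. In the coordinate $\tilde p$ the equations take the chordal form

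$$D_n=\partial_n-\frac{h_n^2}{\tilde p-\tilde\gamma_n}\partial_{\tilde p},\qquad
\partial_2\tilde\gamma_1=-\frac{h_2^2}{g},\qquad \partial_2\log h_1=\frac{h_2^2}{g^2}.$$

Define

$$\psi_1=\frac{h_1(p-\gamma_2)}{g(p-\gamma_1)},\qquad
e_1=\frac1{h_1}\Big(\partial_1\tilde\gamma_1-\frac{3h_1^2}{g}\Big),$$

and define $\psi_2,e_2$ by exchanging the indices, which changes the sign of $g$. Direct substitution gives

$$\psi_1\psi_2=-\beta,\qquad D_2\log\psi_1=-\psi_2^2-e_2\psi_2,\qquad D_1\log\psi_2=-\psi_1^2-e_1\psi_1.$$

With $\psi_1$ as the coordinate on the sphere, the foliation is therefore $\Omega=0$, where

$$\Omega=d\log\psi_1-(\psi_1^2+e_1\psi_1+\partial_1\log\beta)\,d\lambda_1+(\psi_2^2+e_2\psi_2)\,d\lambda_2.\tag{4.1}$$

Comparing powers of $\psi_1$ in $[D_1,D_2]\log\psi_1=0$, we obtain

$$\partial_2e_1=-3\beta e_2,\qquad\partial_1e_2=-3\beta e_1,\qquad
\partial_1\partial_2\log\beta=4\beta^2-2\beta e_1e_2.\tag{4.2}$$

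These formulas are covariant under changes of Riemann invariants, with $\psi_n$ and $e_n$ transforming like $h_n$.

If $e_1e_2\not\equiv0$, we use the invariant quantities

$$J=\frac{\beta}{e_1e_2},\qquad\omega_n=e_n^2d\lambda_n,\qquad\delta_n=e_n^{-2}\partial_n,\qquad y_n=\frac{\psi_n}{e_n}.$$

They satisfy $y_1y_2=-J$ and

$$d\omega_1=-d\omega_2=6J\,\omega_1\wedge\omega_2,\tag{4.3}$$

$$\Omega=d\log y_1-(y_1^2+y_1+\delta_1\log J-3J)\,\omega_1+(y_2^2+y_2-3J)\,\omega_2.\tag{4.4}$$

A function is *algebraic in $\lambda_2$* if it is a root of a nonzero polynomial whose coefficients are polynomial in $\lambda_2$ and holomorphic in the other variables. This class is closed under algebraic operations and all partial derivatives.

**Lemma 2.** *If $e_1e_2\equiv0$ or $J$ is constant, there is a rational potential. In all other cases, if $\beta$ is algebraic in $\lambda_2$, then so are $e_1$ and $e_2$.*

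*Proof.* If one $e_n$ vanishes identically, both do. Then $\Omega=0$ is a Riccati system for $\psi_1^2$, and a Möbius transform of $\psi_1^2$ is a potential.

Otherwise put $\Pi=e_1e_2$. From $\partial_2\log e_1=-3Je_2^2$ and its counterpart we get

$$\partial_1\partial_2\log\Pi=36\beta^2-3e_1^2\,\partial_2J-3\Pi^2e_1^{-2}\,\partial_1J.\tag{4.5}$$

If $\beta$ is algebraic in $\lambda_2$, so are $\Pi$ and $J$, by (4.2). If $J$ is not constant, (4.5) is a nontrivial algebraic equation for $e_1$.

If $J$ is constant, (4.5) and (4.2) give $J=-1/16$. Coframes with the same structure constants are locally equivalent. By (4.3) and (4.4), it suffices to exhibit one solution with $J=-1/16$ that has a rational potential. The cubic polynomial in (5.5) below is such a potential. ∎

### 4.2 Singularities

Assume now that $\beta,e_1,e_2$ are nonzero and algebraic in $\lambda_2$. Take any finite set of nonzero functions algebraic in $\lambda_2$ that includes these three. After shrinking the disc $U$ in which $\lambda_1$ varies, there are finitely many disjoint *exceptional curves* $\lambda_2=\kappa(\lambda_1)$ in $U\times\mathbf P^1$, including $\lambda_2=\infty$, with the following properties.

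- Off these curves, all branches of the functions are holomorphic and nonzero.
- Along each curve, every branch has a convergent Puiseux expansion with holomorphic coefficients and a nowhere vanishing leading coefficient.
- Each curve is either *fixed* ($\kappa$ is constant) or *moving* ($d\kappa/d\lambda_1$ vanishes nowhere).

The functions are always continued together, so (4.2) holds on every branch.

The space-time variables will not occur again, and we reuse their letters. Near a moving curve, change $\lambda_2$ so that the curve is $\lambda_1=\lambda_2$. Put

$$s=\frac{\lambda_1+\lambda_2}2,\quad t=\lambda_1-\lambda_2,\quad
\beta=-\frac{ib}{t},\quad e_1=\frac{E_1}{\sqrt t},\quad e_2=\frac{iE_2}{\sqrt t},\quad E_\pm=\frac{E_1\pm E_2}2.$$

With $\vartheta=t\partial_t$, the system (4.2) becomes

$$
\begin{aligned}
\vartheta E_\pm&=(\tfrac12\pm3b)E_\pm+\tfrac12t\,\partial_sE_\mp,\\
\vartheta(\vartheta-1)\log b&=4b^2+2b(E_+^2-E_-^2)-1+\tfrac14t^2\partial_s^2\log b.
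\end{aligned}\tag{4.6}
$$

**Lemma 3.** *Along a fixed curve, $e_1$ and $\partial_1\log\beta$ have nonnegative order. Along a moving curve, up to the sign change $(b,E_2)\mapsto(-b,-E_2)$, each branch is of one of three kinds.*

- ***Regular:*** *$\beta,e_1,e_2$ are holomorphic in $(s,t)$, and $\beta\ne0$.*
- ***Node:*** *$(b-\frac12)/t^2$ and $E_\pm/t^2$ are holomorphic in $(s,t)$.*
- ***Cusp:*** *$b$, $E_+$ and $E_-/t$ are holomorphic in $(s,t^{2/3})$. At $t=0$, $b=-\frac16$ and $E_+=E_0$, where $E_0^2=-\frac83$.*

*Proof.* Let $m,n_1,n_2$ denote the orders of $\beta,e_1,e_2$.

*Fixed curves.* Use $\log(\lambda_2-\kappa)$, or $-\log\lambda_2$ if $\kappa=\infty$, as the second Riemann invariant. Then neither $\partial_1$ nor $\partial_2$ lowers orders, and $\partial_2$ preserves a nonzero order. This proves the assertion on $\partial_1\log\beta$. Suppose $n_1<0$. The first two equations of (4.2) give $n_1=m+n_2$ and $m+n_1\ge n_2$, so $m\ge0$. In the third equation, $\beta e_1e_2$ is then the only term of negative order, a contradiction.

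*Moving curves.* Now $\partial_1$ and $\partial_2$ lower a nonzero order by exactly one, and send order zero to an order greater than $-1$. Also $t^2\partial_1\partial_2\log\beta=m+o(1)$.

Suppose $n_1=0$; the case $n_2=0$ is symmetric. Then $\beta e_1e_2=-\frac16\partial_2e_1^2=o(1/t)$, so $4t^2\beta^2=m+o(1)$ and $m\in\{0,-1\}$. If $m=-1$, the first equation gives $n_2>0$, and the second then gives $n_2=0$, which is absurd. So $m=0$, and the second equation gives $n_2\in\{0,1\}$. A least non-integral exponent in $\log\beta,e_1,e_2$ would produce an uncancelled term on the left of (4.2). The branch is therefore regular.

Suppose $n_1n_2\ne0$. The first two equations give $m=-1$ and $n_1=n_2$. Thus $b$ has order zero, and $E_1,E_2$ have a common order. By (4.6), $4b^2+2bE_1E_2=1+o(1)$, so this order is nonnegative. Up to the sign change, (4.6) leaves two possible limits of $(b,E_+,E_-)$:

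$$(\tfrac12,0,0)\qquad\text{or}\qquad(-\tfrac16,E_0,0).$$

Both are exact constant solutions of (4.6).

Linearize at these solutions, omitting the terms with $\partial_s$, and look for solutions proportional to $t^r$. At the first, the conditions for $b,E_+,E_-$ are $r(r-1)=2$, $r=2$ and $r=-1$, respectively. At the second, the condition for $E_-$ is $r=1$, and the relative variations $\mu$ of $b$ and $\nu$ of $E_+$ satisfy

$$r\nu=-\tfrac12\mu,\qquad r(r-1)\mu=\tfrac{10}9\mu+\tfrac{16}9\nu.\tag{4.7}$$

This system has a nonzero solution only if $(r+1)(r-\frac23)(r-\frac43)=0$.

Call a term of $b,E_+,E_-$ forbidden if its exponent is excluded by the statement. Allowed terms contribute only allowed exponents to the corresponding equations of (4.6). Hence the forbidden terms of least exponent $r>0$ solve the linearized equations. But every positive exponent just found is allowed. So there are no forbidden terms. ∎

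## 5 Algebraic reductions

### 5.1 Algebraic dependence on leaves

We keep the assumptions of Section 4.2. Fix $c\in U$. Continuing our functions along $\lambda_1=c$ gives a compact connected Riemann surface $L$ covering the $\lambda_2$-sphere. Let $L^\circ\subset L$ be the part away from the exceptional curves.

Put $\rho=1/\psi_1$. The form $\rho^2\Omega$ is holomorphic and equals $-d\lambda_1$ along $\rho=0$. Thus $L^\circ$, placed at $\rho=0$, lies in a leaf. Let $\mathcal L_c$ be the germ of this leaf along $L^\circ$. It has coordinates $(\rho,\lambda_2)$ and is given by

$$\frac{\partial\lambda_1}{\partial\rho}=-\frac{\rho}{1+e_1\rho+\rho^2\partial_1\log\beta},\qquad\lambda_1|_{\rho=0}=c.\tag{5.1}$$

Call a function of $(\lambda_1,\lambda_2)$ *admissible* if it is algebraic in $\lambda_2$ and, once it is added to our finite set, its branches along all moving curves are

- meromorphic in $(s,t)$ in the regular and node cases;
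- meromorphic in $(s,t^{2/3})$ in the cusp case.

Put $\eta=1/(y_1+y_2)$. This function is holomorphic near $L^\circ$.

**Lemma 4.** *Let each of $f_1,f_2,f_3$ be admissible or equal to $\eta$. After shrinking $U$, their restrictions to each $\mathcal L_c$ are algebraically dependent over $\mathbf C$.*

*Proof.* Let $f$ be a polynomial of degree at most $d$ in the $f_j$ that is nonzero on $\mathcal L_c$. Write

$$f=\varphi\,\rho^k+O(\rho^{k+1}),$$

with $\varphi\not\equiv0$ holomorphic on $L^\circ$. We claim that at each point $v\in L\setminus L^\circ$,

$$\operatorname{ord}_v\varphi\ge k\varepsilon_v-C_vd.\tag{5.2}$$

Here $C_v,\varepsilon_v\ge0$ do not depend on $f$, and $\varepsilon_v>0$ at a cusp.

To prove this we construct a local model at $v$. It is a smooth surface germ with a smooth curve $N=0$, on which the $f_j$ are meromorphic. Along the punctured curve it agrees with $(\mathcal L_c,L^\circ)$ up to a finite covering. Given such a model, take a common denominator $G$ of the $f_j$ that is not divisible by $N$. Then $G^df/N^k$ is holomorphic, so (5.2) holds with $\varepsilon_v=\operatorname{ord}_v(N/\rho)$.

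*Fixed curves and regular branches.* By Lemma 3, the solution of (5.1) is holomorphic in $\rho$ and a local parameter of $L$. We take $N=\rho$, so $\varepsilon_v=0$.

In the other two cases put $\psi_1=\sqrt{b/t}\;y$. Then

$$\Omega=d\log y-G_1\frac{d\lambda_1}t-G_2\frac{d\lambda_2}t,\tag{5.3}$$

where

$$
\begin{aligned}
G_1&=by^2+\sqrt b\,E_1y-\tfrac12+\tfrac12t\,\partial_1\log b,\\
G_2&=by^{-2}+\sqrt b\,E_2y^{-1}-\tfrac12-\tfrac12t\,\partial_2\log b.
\end{aligned}
$$

Moreover $y_1=\sqrt b\,y/E_1$ and $y_2=\sqrt b/(yE_2)$.

*Nodes.* Introduce coordinates $(x,w_1,w_2)$ by $\lambda_n=x-w_n^2$ and $y=w_2/w_1$. By Lemma 3, $G_1-\frac12(y^2-1)$ is $t^2$ times a quadratic polynomial in $y$ with holomorphic coefficients. The same holds for $G_2$ with $y^{-1}$ in place of $y$. Consequently

$$-\frac{2w_1^2w_2^2}{t}\,\Omega=dx+H_1d\lambda_1+H_2d\lambda_2,$$

where $H_1,H_2$ are quartic forms in $w_1,w_2$ with holomorphic coefficients. The leaf through $(c,0,0)$ is smooth, with coordinates $(w_1,w_2)$, and $L$ is given on it by $N=w_1=0$. The $f_j$ are meromorphic. Along $L$ we have $N/\rho=\pm\sqrt b$, so $\varepsilon_v=0$.

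*Cusps.* Choose the sign of $\sqrt b$ so that $\sqrt b\,E_+=\frac23$ at $t=0$. Put

$$t=4\tau^3,\qquad a=\tau^2,\qquad y=\frac{\zeta-\tau}{\zeta+\tau},\qquad N=\zeta^2-a.$$

Using $y+y^{-1}=2+4a/N$ and $y-y^{-1}=-4\tau\zeta/N$ in (5.3), we find

$$\tau^{-1}N^2\Omega=2N\,d\zeta+\mathcal A\,da-\mathcal B\,ds,\tag{5.4}$$

where

$$
\begin{aligned}
\mathcal A&=12b\zeta+\frac{6b+3\sqrt bE_+-1}{a}\,\zeta N-\frac{3\sqrt bE_-}{2\tau^3}(\zeta^2+a)N-\frac32N^2\partial_s\log b,\\
\mathcal B&=4b+\frac{4b+\sqrt bE_+}{a}\,N-\frac{\sqrt bE_-}{\tau^3}\,\zeta N+\frac{Z}{4a^2}N^2,\\
Z&=2b+2\sqrt bE_+-1+\vartheta\log b.
\end{aligned}
$$

By Lemma 3, all terms are holomorphic in $(\zeta,a,s)$ provided that $Z=O(a^2)$. Write $b=-\frac16(1+\mu a+\cdots)$. The first equation of (4.7), with $r=\frac23$, gives $E_+=E_0(1-\frac34\mu a+\cdots)$. Hence

$$Z=\big(-\tfrac13+\tfrac43-1\big)+\big(-\tfrac13-\tfrac13+\tfrac23\big)\mu a+O(a^2)=O(a^2).$$

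For the constant solution $(b,E_+,E_-)=(-\frac16,E_0,0)$, which has $J=-1/16$, the form (5.4) is

$$\tfrac23\,d(\zeta^3-3a\zeta+s).\tag{5.5}$$

In general, $\mathcal B=-\frac23$ at $\zeta=a=0$. The leaf through $(0,0,c)$ is therefore smooth, with coordinates $(\zeta,a)$. The curve $L$ is $\zeta=-\tau$, and it maps to $N=0$.

By Lemma 3, the substitution $\tau\mapsto-\tau$ exchanges

$$\lambda_1\leftrightarrow\lambda_2,\qquad E_1\leftrightarrow E_2,\qquad y_1\leftrightarrow y_2,\qquad\delta_1\leftrightarrow\delta_2,\tag{5.6}$$

and fixes $J=-b/(E_1E_2)$. So $\eta$, like the admissible functions, is meromorphic in $(\zeta,a,s)$. Along $L$,

$$\frac N\rho=\frac{\sqrt b\,(\zeta-\tau)^2}{\sqrt t}=2\sqrt{b\tau}.$$

Thus $\varepsilon_v>0$, and (5.2) is proved.

*Counting.* The function $e_1$ is nonconstant on $L$, because $\partial_2e_1=-3\beta e_2\ne0$. It therefore has a pole, and by Lemma 3 this pole is a cusp. So $\sum\varepsilon_v>0$.

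The divisor of $\varphi$ has degree zero, so (5.2) gives $k\sum\varepsilon_v\le d\sum C_v$. Hence only $O(d)$ values of $k$ occur. For each of them, $\varphi$ lies in the space of meromorphic functions on $L$ with poles of order at most $C_vd$ at the points $v$. This space has dimension $O(d)$. The polynomials of degree at most $d$ in $f_1,f_2,f_3$ therefore span a space of dimension $O(d^2)$ on $\mathcal L_c$. Algebraic independence would give dimension $\binom{d+3}{3}$. ∎

### 5.2 Two-variable reductions

We use three classical results.

- **Jouanolou's theorem** [J, G]. A codimension one foliation on a projective manifold with infinitely many invariant irreducible algebraic hypersurfaces has a nonconstant rational first integral.
- **Cartan's theorem** [O, Chapter 14]. If the structure functions of a coframe in dimension $n$ and all their coframe derivatives have functional rank $r$, then near a generic point the infinitesimal symmetries of the coframe form a space of dimension $n-r$.
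- **Weierstrass' theorem** [Ph]. If a nonconstant analytic germ $F$ satisfies an algebraic relation among $F(x)$, $F(y)$ and $F(x+y)$, then $F(x)$ is algebraic over $\mathbf C(\chi(x))$, where $\chi(x)$ is $x$, $e^{\kappa x}$ or a Weierstrass function $\wp(x)$.

**Theorem 3.** *If $K=2$ and $\beta$ is algebraic in $\lambda_2$, there is a rational potential.*

*Proof.* By Lemma 2 we may assume that Section 4.2 applies and that $J$ is not constant. We first find functionally independent admissible functions $I_1,I_2$ with the following property:

$(*)$ $J$, $\delta_1J$ and the coefficients of $\omega_1,\omega_2$ in the basis $dI_1,dI_2$ are algebraic over $\mathbf C(I_1,I_2)$.

Let $\mathcal J$ be the algebra generated by $J$ and its iterated derivatives along $\delta_1,\delta_2$. Its functional rank is two or one.

**Case I: rank two.** Given an expression $f$ for an element of $\mathcal J$, let $f^*$ be obtained by exchanging $\delta_1$ and $\delta_2$. By Lemma 3 and (5.6), $f+f^*$ and $ff^*$ are admissible. So $\mathcal J$ is integral over its admissible elements, and we can choose two functionally independent ones, $I_1$ and $I_2$.

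The projection of $\mathcal L_c$ to the $(\lambda_1,\lambda_2)$-plane contains an open set. Lemma 4 therefore shows that all of $\mathcal J$ is algebraic over $\mathbf C(I_1,I_2)$. Since $dI_j=(\delta_1I_j)\omega_1+(\delta_2I_j)\omega_2$, property $(*)$ follows.

**Case II: rank one.** By Cartan's theorem the coframe has a nonzero infinitesimal symmetry. It preserves both coordinate foliations, so it has the form $v_1(\lambda_1)\partial_1+v_2(\lambda_2)\partial_2$. Neither $v_n$ vanishes identically, because $\partial_2e_1$ and $\partial_1e_2$ are nonzero. Put $d\ell_n=d\lambda_n/v_n$. Then

$$\omega_n=F_n(\ell_1-\ell_2)\,d\ell_n,\qquad F_1+F_2=\text{const},\qquad \dot F_1=6JF_1F_2,$$

by (4.3), where the dot denotes the derivative.

The functions $F_1=v_1e_1^2$ and $\dot F_1=v_1\partial_1F_1$ are algebraic in $\lambda_2$, and $F_1$ is not constant. Fixing one or two values of $\lambda_1$, we see that $\dot F_1(x)$, and $F_1(x+\epsilon)$ for every small $\epsilon$, are algebraic over $\mathbf C(F_1(x))$.

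Let $\Gamma$ be the algebraic curve parametrized by $(F_1,\dot F_1)$. The form $dx$ is rational on it. The foliation $dx-dy=0$ of $\Gamma\times\Gamma$ has uncountably many algebraic leaves, so it has a rational first integral. This integral is a function of $x-y$. After shifting the origin, setting $y=0$ shows that it is algebraic in $F_1(x-y)$. Thus $F_1$ has an algebraic addition theorem. Let $\chi$ be given by Weierstrass' theorem, and put

$$I_1=\chi(\ell_1+\ell_2),\qquad I_2=J.$$

Since $J$ is a nonconstant algebraic function of $\chi(\ell_1-\ell_2)$, property $(*)$ holds.

We check that $I_1$ is admissible. It is algebraic in $\lambda_2$ by the addition theorem for $\chi$. The function $v_2=F_2/e_2^2$ is algebraic, so after shrinking $U$, $\ell_2$ is a local coordinate along every moving curve. Hence $I_1$ is meromorphic there. At a cusp $F_1$ becomes infinite, so the curve $t=0$ is a level curve of $\ell_1-\ell_2$. Then $\ell_1$ and $\ell_2$ are the same function of their arguments up to an additive constant. It follows that $I_1$ is even in $t$, as required.

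**End of the proof.** By $(*)$ and (4.4), $\Omega$ is a rational form on $Y\times\mathbf P^1$, where $Y$ is a smooth projective surface whose function field is finite over $\mathbf C(I_1,I_2)$. Apply Lemma 4 to $I_1,I_2,\eta$. Since $\eta^{-1}=y_1-J/y_1$, each $\mathcal L_c$ lies in an invariant algebraic hypersurface.

The divisor $\rho=0$ is not invariant. Each of these hypersurfaces therefore contains at most countably many of the local curves $\{\rho=0,\ \lambda_1=c\}$, so there are infinitely many hypersurfaces. Jouanolou's theorem gives a nonconstant rational first integral. It depends on $y_1$ by (4.4), and $y_1$ is a Möbius function of $p$. ∎

### 5.3 Proof of Theorem B

$1\Rightarrow2$. Let $(m,n)=(1,2)$. Let $\sigma$ be the local involution of the $p$-line at $\gamma_1$ that preserves $\Lambda_1$. It depends holomorphically on the parameters, which we take in a polydisc.

Let $A_d$ be the set of parameters for which some nonconstant rational function of degree at most $d$ is $\sigma$-invariant. This set is analytic. Indeed, it is the projection of the set defined by

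$$P_1(p)P_2(\sigma p)\equiv P_2(p)P_1(\sigma p)$$

in the product of the polydisc with the compact Grassmannian of pencils $\langle P_1,P_2\rangle$ of polynomials of degree at most $d$.

Apply Theorem 3 with generic fixed values of $\lambda_3,\dots,\lambda_K$. The resulting potential is a function of $\Lambda_1$ near $\gamma_1$, so it is $\sigma$-invariant. Thus $\bigcup A_d$ contains an open subset of almost every slice and has positive measure. Some $A_d$ is therefore the whole polydisc. Take the least such $d$; then $d\ge2$, because $\sigma$ is not the identity. By Lüroth's theorem the pencil is unique outside $A_{d-1}$, and $R=P_1/P_2$ generates the field of $\sigma$-invariant rational functions. On a smaller polydisc we may choose $R$ holomorphic in the parameters.

Near $\gamma_1$, $R$ is a function of $\Lambda_1$ and the parameters. Hence $D_jR$ is also $\sigma$-invariant, and $D_jR=v_j(R)$ for a rational vector field $v_j$ depending on the parameters. As a section of $R^*T\mathbf P^1$, $D_jR$ has at most one simple pole, at $\gamma_j$. A pole of $v_j$ would give at least $d\ge2$ poles, counted with multiplicity. So each $v_j$ is a polynomial of degree at most two.

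These Riccati equations are compatible because the $D_j$ commute. A parameter-dependent Möbius transform of $R$ is therefore killed by all $D_j$.

$2\Rightarrow3$. A rational potential $\lambda$ is a function of $\Lambda_n$ near $\gamma_n$. At a generic point we may thus take its critical values $\lambda(\gamma_n)$ as Riemann invariants. By the Löwner equations, the following data are constant: the other critical values, $\lambda(0)$, $\lambda(\infty)$, and the leading nonconstant term at infinity. Only finitely many rational functions of a given degree have these data and prescribed $\lambda_1,\dots,\lambda_K$. So the coefficients of $\lambda$ are algebraic in the $\lambda_n$. The same follows for the $\gamma_n$ and, by (3.2), for the $\alpha_n$.

$3\Rightarrow1$ is immediate. ∎

**Remark.** The implication $3\Rightarrow2$ fails for $K=1$. The reduction $\alpha_1=\gamma_1=1$ has the potential $\lambda_1+p-\log p$. Its involution satisfies $\sigma(p)-p=\log(\sigma(p)/p)$ and is transcendental, so there is no rational potential.

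**Remark.** A semisimple Frobenius manifold with an algebraic prepotential has algebraic rotation coefficients in its canonical coordinates. In dimension at least two, they can thus be the rotation coefficients of a reduction only if that reduction has a rational potential.

## 6 Conclusion

The list of Landau–Ginzburg potentials that satisfy an algebraic differential equation in $p$ ends with the ratios of solutions of second order linear equations, up to reparametrization. Theorem 2 constructs all the corresponding reductions. Algebraic dependence on the Riemann invariants is far more restrictive: for $K\ge2$ it singles out the rational potentials, even when it is imposed on one rotation coefficient in one variable.

Two questions remain open here. One is whether, for $K\geq2$, every solution of (3.1) that is differentially algebraic in the Riemann invariants is isomonodromic. The other is to classify the reductions whose hydrodynamic equations have algebraic coefficients in some coordinates other than Riemann invariants, as happens for (1.1) and for the Bessel family.
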